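\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\claim}[2]{\medskip\noindent\textbf{Claim #1.} #2\par\medskip}
\newcommand{\tR}{\mathsf{R}}
\newcommand{\tA}{\mathsf{A}}
\newcommand{\tB}{\mathsf{B}}
\newcommand{\tO}{\mathsf{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}

\title{\bf Vertex-critical $(P_5,H)$-free graphs: a dichotomy for every $H$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $k$-vertex-critical if it has chromatic number $k$ and deleting any vertex makes it $(k-1)$-colourable. We determine all graphs $H$ such that, for every $k$, the number of $k$-vertex-critical $(P_5,H)$-free graphs is finite. They are the induced subgraphs of the graphs with vertex set $\{1,\ldots,3q+2\}$, $q\geq2$, in which $i$ and $j$ are adjacent when $|i-j|\geq q$. This solves a problem of Beaton and Cameron. We also prove that all but finitely many $5$-vertex-critical $P_5$-free graphs belong to one known family of circular cliques, and that for $k\geq6$ there are only finitely many $k$-vertex-critical $(P_5,K_5)$-free graphs. Together, these results settle every remaining case of the question of Cameron, Goedgebeur, Huang and Shi on graphs $H$ of order five.
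\end{abstract}

\section{Introduction}

All graphs are finite and simple. A graph \emph{contains} $H$ if it has an induced subgraph isomorphic to $H$, and it is \emph{$(H_1,\ldots,H_r)$-free} if it contains none of $H_1,\ldots,H_r$. A graph $G$ is \emph{$k$-vertex-critical} if $\chi(G)=k$ and all its proper induced subgraphs are $(k-1)$-colourable. When a hereditary class has finitely many such graphs, searching for them tests $(k-1)$-colourability in polynomial time and certifies a negative answer by a subgraph of constant size.

Ho\`ang et al.~\cite{HMRSV15} found infinitely many $k$-vertex-critical $P_5$-free graphs for each $k\geq5$, which raises the issue of what else must be forbidden. Cameron, Goedgebeur, Huang and Shi~\cite{CGHS21} proved that for $k\geq 5$ and $H$ of order four, the number of $k$-vertex-critical $(P_5,H)$-free graphs is infinite exactly when $H$ is $2P_2$ or $K_3+P_1$. They asked about the next order.

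\begin{question}[\cite{CGHS21}]\label{q:five}
For which $k\geq5$ and which graphs $H$ of order five is the number of $k$-vertex-critical $(P_5,H)$-free graphs finite?
\end{question}

Many papers have treated individual graphs $H$; see~\cite{J26} for an overview. Jooken~\cite{J26} proved finiteness for all $k$ when $H$ is the chair or the cricket. Beaton and Cameron~\cite{BC26} then did so for every $2P_2$-free bipartite graph and every graph $K_{s,t}+e$, and Rz\k{a}\.zewski~\cite{R26} proved finiteness for $(P_4+\ell P_1)$-free graphs without forbidding $P_5$. This left three graphs in Question~\ref{q:five}, namely $\overline{P_3+2P_1}$, $K_5-e$ and $K_5$. Beaton and Cameron also posed the general problem, noting that $K_4$ was the only $4$-chromatic graph $H$ for which finiteness was known.

\begin{question}[\cite{BC26}]\label{q:all}
For which graphs $H$ is the number of $k$-vertex-critical $(P_5,H)$-free graphs finite for every $k$?
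\end{question}

We answer both questions. Let $D(n,q)$ be the graph on $\{1,\ldots,n\}$ in which $i$ and $j$ are adjacent when $|i-j|\geq q$. Our first main result is proved in Section~\ref{sec:H}.

\begin{theorem}\label{th:main}
The following are equivalent for every graph $H$.
\begin{itemize}
\item[(i)] For every $k\geq 1$, there are only finitely many $k$-vertex-critical $(P_5,H)$-free graphs.
\item[(ii)] This holds for $k=5$ and for $k=9$.
\item[(iii)] $H$ is an induced subgraph of $D(3q+2,q)$ for some $q\geq2$.
\end{itemize}
\end{theorem}

Let $C(r,p)$ be the circular clique on $\mathbb{Z}_{rp+1}$ in which two vertices are adjacent when their cyclic distance is at least $p$, and put $G_p:=C(4,p)$. Up to relabelling, these are the critical graphs constructed in~\cite{HMRSV15,CH23}. Our second main result is proved in Section~\ref{sec:K5}.

\begin{theorem}\label{th:K5}
For every $k\geq1$, all but finitely many $k$-vertex-critical $(P_5,K_5)$-free graphs belong to $\{G_p\mid p\geq2\}$. In particular, there are only finitely many when $k\neq5$, and every sufficiently large $5$-vertex-critical $P_5$-free graph is some $G_p$.
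\end{theorem}

Section~\ref{sec:char} deduces the answer to Question~\ref{q:five}. Our bounds come from Ramsey's theorem and do not give explicit lists of graphs.

Several ingredients have precedents. The reduction to prime graphs is used in~\cite{BH26,BC26}, and~\cite{BC26} shows that half graphs are unavoidable in large critical $P_5$-free graphs. Nested neighbourhoods are combined with Ramsey's theorem in~\cite{J26}. Our staircases are a variant of the propagation paths of Chudnovsky et al.~\cite{CGSZ20}, and the cyclic recolouring in Section~\ref{sec:K5} follows an idea of Minty~\cite{M62} and Tuza~\cite{T92}.

\section{Vertex-critical $(P_5,H)$-free graphs}\label{sec:H}

A vertex is \emph{complete} (\emph{anticomplete}) to a set if it is adjacent to all (none) of its vertices, and is otherwise \emph{mixed} on it. A set is \emph{homogeneous} if no vertex outside it is mixed on it. A graph is \emph{prime} if its proper homogeneous sets have at most one vertex.

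We use two standard facts about $P_5$-free graphs. First, no vertex is mixed on two disjoint connected sets that are anticomplete to each other, since it would be mixed on an edge of each. Second, a connected bipartite induced subgraph is $2P_2$-free, as one sees from a shortest path between the two edges. Hence the neighbourhoods of the vertices on one side of such a subgraph are nested.

\begin{lemma}\label{lem:matching}
A prime $k$-colourable $P_5$-free graph has no induced matching with $(2k)^k$ edges.
\end{lemma}
\begin{proof}
Suppose there are $r\geq2$ disjoint, pairwise anticomplete connected sets $C_1,\ldots,C_r$, each containing $K_h$, where $h\geq2$. We find at least $r/(2k)$ such sets containing $K_{h+1}$. Starting from the matching and iterating then gives $K_{k+1}$, a contradiction.

Choose the sets with maximal union. By primality, some $w_i\notin C_i$ is mixed on $C_i$, say on an edge $x_iy_i$ with $w_i$ adjacent to $x_i$. It is mixed on no other $C_j$. Let $N_i$ be the set of all $l$ such that $w_i$ has a neighbour in $C_l$. Maximality gives $N_i\neq\{i\}$. Select at least $r/k$ indices for which the $w_i$ are pairwise nonadjacent.

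Suppose that $N_i\cap N_j\neq\emptyset$ for distinct selected $i,j$. Unless $N_i=N_j=\{i,j\}$, one of the following cases occurs, up to symmetry.
\[
\begin{array}{l|l}
\text{Case}&\text{Induced }P_5\\\hline
j\notin N_i,\ i\notin N_j,\ l\in N_i\cap N_j&x_i,w_i,x_l,w_j,x_j\\
j\in N_i,\ i\notin N_j&y_i,x_i,w_i,x_j,w_j\\
j\in N_i,\ i\in N_j,\ l\in (N_i\cap N_j)\setminus\{i,j\}&y_i,w_j,x_l,w_i,y_j\\
j\in N_i,\ i\in N_j,\ l\in N_j\setminus N_i&y_j,w_i,x_i,w_j,x_l
\end{array}
\]
So at least half of the selected indices have pairwise disjoint sets $N_i$. The corresponding sets $\{w_i\}\cup\bigcup_{l\in N_i}C_l$ are as required.
\end{proof}

\paragraph{Quotients.}
Let $G$ be a $k$-vertex-critical $P_5$-free graph. Every nonempty proper homogeneous set of $G$ induces a vertex-critical graph of smaller chromatic number~\cite{HMRSV15}. Suppose that these sets have bounded size and that $G$ is large. Then both $G$ and $\overline G$ are connected. By Gallai's theorem~\cite{G67}, the maximal proper homogeneous sets partition $V(G)$, and choosing one vertex from each gives a large prime induced subgraph $F$, the \emph{quotient} of $G$. The \emph{weight} $\mu(x)$ of $x\in V(F)$ is the chromatic number of the set it represents.

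A \emph{cover} is a family $(S_\kappa)$ of independent sets of $F$ indexed by $k-1$ \emph{colours} $\kappa$. A vertex $x$ is \emph{deficient} if it lies in fewer than $\mu(x)$ of these sets. Every cover has a deficient vertex, because $\chi(G)=k$. By criticality, for each $v\in V(F)$ we can fix a cover $(S^v_\kappa)$ by maximal independent sets in which only $v$ is deficient.

\paragraph{Staircases.}
A \emph{staircase} is a walk with labelled steps such that, whenever a step $xy$ precedes a step $x'y'$ with the same label, $x,y,x',y'$ is an induced path.

\begin{lemma}\label{lem:walk}
For fixed $k$, sufficiently large quotients contain arbitrarily long staircases whose number of labels is bounded in terms of $k$.
\end{lemma}
\begin{proof}
Partition $V(F)$ into $k$ independent \emph{parts}. A \emph{block} is an ordered pair $(X,Y)$ formed by the two sides of a nontrivial component of the graph induced by two parts. By Lemma~\ref{lem:matching}, the number of blocks is bounded. For a fixed colour $\kappa$ and block $(X,Y)$, the sets $N(S^v_\kappa\cap X)\cap Y$ with $v\in V(F)$ are nested. Repeated use of the Erd\H{o}s--Szekeres theorem gives a long sequence of distinct vertices $v_1,v_2,\ldots$ such that, writing $S^t_\kappa:=S_\kappa^{v_t}$,
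\begin{equation}\label{eq:mono}
N(S^t_\kappa\cap X)\cap Y\text{ is monotone in $t$, for every colour $\kappa$ and every block $(X,Y)$.}
\end{equation}

Fix $t$. For $x\neq v_t$, choose a set $\phi(x)$ of $\mu(x)$ colours $\kappa$ with $x\in S^t_\kappa$. For $x\neq v_{t+1}$, choose $\psi(x)$ in the same way from $(S^{t+1}_\kappa)$. Take $\phi(x)=\psi(x)$ whenever possible. Draw an arrow from $x\neq v_{t+1}$ to $y\neq v_t$ if $xy\in E(F)$ and $\psi(x)\cap\phi(y)\neq\emptyset$. Then $v_{t+1}$ is reachable from $v_t$. Otherwise, using $\psi$ on the reachable vertices and $\phi$ elsewhere would give a cover with no deficient vertex. Let $Q_t$ be a shortest directed path from $v_t$ to $v_{t+1}$. A vertex with $\phi(x)=\psi(x)$ meets no arrow, so
\begin{equation}\label{eq:active}
\text{no vertex of weight one on $Q_t$ lies in $S^t_\kappa\cap S^{t+1}_\kappa$ for any $\kappa$.}
\end{equation}

Label each step $xy$ of $Q_t$ by a colour $\kappa\in\psi(x)\cap\phi(y)$ together with the block $(X,Y)$ for which $x\in X$ and $y\in Y$. We show that $Q_1Q_2\cdots$ is a staircase. Let $xy$ in $Q_t$ precede $x'y'$ in $Q_{t'}$, with the same label. If $t=t'$, then $xy'\notin E(F)$ because $Q_t$ is shortest. Suppose $t<t'$, and let $T^t$ denote the set in~\eqref{eq:mono}. Since $y\in T^{t+1}\setminus T^t$, these sets increase. As $y'\notin T^{t'}\supseteq T^{t+1}\supseteq N(x)\cap Y$, we again have $xy'\notin E(F)$. In both cases $yx'\in E(F)$, because the block is $2P_2$-free.
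\end{proof}

\paragraph{Arrays.}
An \emph{array} is a matrix of vertices of $F$, with repetitions allowed, such that for all rows $x,y$ (possibly equal) the adjacency of the entries $x(i)$ and $y(j)$ depends only on whether $i<j$, $i=j$ or $i>j$. Arrays are always assumed to have sufficiently many columns in terms of $k$. By Ramsey's theorem, from a matrix with boundedly many rows and enough columns we can select any prescribed number of columns that form an array.

Each row is an independent set, since $F$ is $k$-colourable. It is impossible that $x(i)y(j)$ is an edge exactly when $i=j$, by Lemma~\ref{lem:matching}. It is also impossible that it is an edge exactly when $i\neq j$, because of the path $x(1),y(2),x(3),y(1),x(2)$. Thus two rows are complete ($x\sim y$), anticomplete ($x\parallel y$), or joined by an \emph{arc}, where
\[
x\to y\quad\text{means that, for $i\neq j$, the pair $x(i)y(j)$ is an edge exactly when $i>j$.}
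\]
The arc is \emph{tight} if the pairs $x(i)y(i)$ are edges too.

After discarding the first and last columns, we may regard the first and last entries of a row $x$ as constant rows $x^-$ and $x^+$. A constant row meets no arc. If $x\to y$, then $x^-\parallel y$, $x^+\sim y$, $y^-\sim x$ and $y^+\parallel x$. Reversing the order of the columns reverses all arcs, so every statement below has a mirror image, which we use freely.

\begin{lemma}\label{lem:rows}
The rows of an array have the following properties.
\begin{itemize}
\item[(a)] If $a\to b\to c$, then $a\sim c$. In particular, no arc joins two out-neighbours, or two in-neighbours, of a row.
\item[(b)] If $a\to b$, $z\parallel a$, $z\sim b$, $z'\sim a$ and $z'\parallel b$, then $z\sim z'$.
\item[(c)] If $a\to b\to c\to d$, then $a\sim d$ or $d\to a$.
\item[(d)] If $a\to b\to c$ and $a\to b'\to c$, then $b\parallel b'$.
\item[(e)] If $a\to b\to c$, then no row $z$ satisfies $z\parallel a$, $z\sim b$ and $z\parallel c$.
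\item[(f)] If $a\to b$, $a\to b'$ and $b\parallel b'$, then no row $z$ satisfies $z\parallel a$, $z\parallel b$ and $z\sim b'$.
\item[(g)] Let $a\to b$, $a'\to b'$, $a\parallel a'$ and $b\parallel b'$. If $a'\sim b$, then $a\parallel b'$. If $a'\to b$, then $a\to b'$; if moreover $a\to b$ and $a'\to b'$ are tight, then so is at least one of $a'\to b$ and $a\to b'$.
\end{itemize}
\end{lemma}
\begin{proof}
In (a), if $a\parallel c$ or $c\to a$, then $a(3),b(1),a(5),b(4),c(2)$ is an induced $P_5$. If $a\to c$, then $a(2),b(1),a(4),c(3),b(5)$ is one. A failure of (b), (d), (e) or (f) gives the following induced $P_5$, where in (d) we have $b\sim b'$ by (a).
\[
\begin{array}{ll@{\qquad}ll}
\text{(b)}&z(i),b(2),a(3),z'(j),a(1)&\text{(d)}&a(1),c(4),b(5),b'(2),b(3)\\
\text{(e)}&z(1),b(2),a(3),c(3),a(1)&\text{(f)}&b'(3),z(1),b'(1),a(2),b(1)
\end{array}
\]
For (c), apply (b) to $b\to c$ with $z=a^-$ and $z'=d^+$.

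In (g), the four rows induce a bipartite graph with one nontrivial component, so this graph is $2P_2$-free. Take interior columns $i,j$ with $|i-j|\geq3$. The edges $a(i)b(i-1)$ and $a'(j+1)b'(j)$ show that $a(i)b'(j)$ or $a'(j+1)b(i-1)$ is an edge. Also, $a(i)b'(j)$ and $a'(j-1)b(i+1)$ cannot both be edges. Hence, for $i\neq j$, exactly one of $a(i)b'(j)$ and $a'(j)b(i)$ is an edge. This gives the first two assertions. The last follows from the edges $a(i)b(i)$ and $a'(i)b'(i)$.
\end{proof}

From now on, (a)--(g) refer to Lemma~\ref{lem:rows}. Let $Z_n$ be the graph on $u_1,\ldots,u_n$ in which, for $s<t$,
\begin{equation}\label{eq:Z}
u_su_t\text{ is an edge if and only if }t-s=1\text{ or }t-s\equiv2,3\pmod 4.
\end{equation}
Writing $u_s=sp\in\mathbb Z_{4p+1}$, we see that $G_p$ consists of $Z_{4p}$ and a vertex $u_0$ adjacent to $u_1$, $u_{4p}$ and all $u_t$ with $t\equiv2,3\pmod4$.

\begin{theorem}\label{th:unavoidable}
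For all $k,n\geq1$, there are only finitely many $k$-vertex-critical $(P_5,D(4n,n),Z_n)$-free graphs.
\end{theorem}
\begin{proof}
Fix $n$ and take the least $k$ for which this fails. Proper homogeneous sets then have bounded size, so there are arbitrarily large quotients. By Lemma~\ref{lem:walk}, there is a least $r$ such that these quotients contain arbitrarily long staircases with at most $r$ labels. We consider only such staircases. By the minimality of $r$, there is $g\geq3$ such that any $g$ consecutive steps of a staircase show all its labels. Congruences are modulo $4$.

\claim{1}{For every $\ell\geq3$ there is $h(\ell)$ with the following property. Every staircase with at least $h(\ell)$ steps has subwalks with $\ell$ steps and identical label sequences that form, in order, the columns of an array with rows $x_0,\ldots,x_\ell$. Moreover, $x_s\parallel x_t$, $x_s\to x_t$ or $x_s\sim x_t$ when $t-s\equiv0$, $1$ or $2$, respectively.}

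Cut the staircase into subwalks and apply the pigeonhole principle and Ramsey's theorem, keeping at least $4n$ columns. The definition of a staircase gives $x_s\to x_{s+1}$.

Whenever rows satisfy $b_0\to b_1\to b_2\to b_3$, we have $b_3\to b_0$. Otherwise, by (a) and (c), the map $jn+i\mapsto b_j(4(n-i)+4-j)$, for $0\leq j\leq3$ and $1\leq i\leq n$, would embed $D(4n,n)$. Now $x_s\to x_t$ for $t-s\equiv1$ follows by induction on $|t-s|$. If $t\leq s-3$, use $x_t\to x_{t+1}\to x_{t+2}\to x_s$. If $t\geq s+5$, use $x_t\to x_{t-3}\to x_{t-2}\to x_s$. The other relations follow from (a) and (d). This proves the claim.

\medskip
Apply Claim 1 with $\ell$ large, and put $y_s:=x_s(1)$ and $Y_j:=\{y_s\mid s\equiv j\}$. Each $Y_j$ is independent and complete to $Y_{j+2}$. The vertex $x_j(2)$ is anticomplete to $Y_j$ and complete to $Y_{j+1}$, so these sets are disjoint and $F[Y_j\cup Y_{j+1}]$ is $2P_2$-free. If the steps $y_sy_{s+1}$ and $y_ty_{t+1}$ have the same label, then $x_s\parallel x_t$, and hence $s\equiv t$.

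\claim{2}{If $t-s\equiv1$ and $y_sy_t$ is an edge, then $t-s<h(g)+2$.}

Otherwise, apply Claim 1, with $g$ in place of $\ell$, to the staircase $y_{s+1},\ldots,y_{t-1}$. The resulting array has a row $b$ whose entries start steps labelled as $y_sy_{s+1}$, and a row $b'$ whose entries end steps labelled as $y_{t-1}y_t$. Their positions are congruent to $s$ and $t$, so $b\to b'$. Choose nonadjacent entries $y_{s'}$ of $b$ and $y_{t'}$ of $b'$.

Neighbourhoods in the bipartite graph $F[Y_s\cup Y_t]$ are nested on each side. The vertex $y_{s'+1}$ is adjacent to $y_{s'}$ but not to $y_s$, so $N(y_s)\subseteq N(y_{s'})$ in this graph. Similarly, $y_{t'-1}$ shows that $N(y_t)\subseteq N(y_{t'})$. The edge $y_sy_t$ therefore forces the edge $y_{s'}y_{t'}$. This contradiction proves the claim.

\medskip
Let $u_0,\ldots,u_e$ be a shortest walk from $y_0$ to $y_\ell$ with $u_j\in Y_j$ for all $j$. It is a path, and $e\geq\ell/(h(g)+2)$ by Claim 2. Let $1\leq s<t\leq e-1$. Condition~\eqref{eq:Z} holds when $t-s$ is even, and it holds by minimality when $t-s\equiv1$. If $t-s\equiv3$, then $u_{s-1}u_{t+1}$ is not an edge, again by minimality. Since $u_{s-1}u_s$ and $u_tu_{t+1}$ do not form an induced $2P_2$, the pair $u_su_t$ is an edge. So $F$ contains $Z_{e-1}$, a contradiction for large $\ell$.
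\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For $q\geq2$, the graph $D(3q+2,q)$ is contained in $D(4q,q)$. It is also induced by $3q+2$ consecutive elements of $\mathbb Z_{4q+1}$ in $G_q$, so it is contained in $Z_{4q}$. Thus Theorem~\ref{th:unavoidable} shows that (iii) implies (i), and (i) clearly implies (ii).

The graph $C(r,p)$, for $r\geq4$, has independence number $p$, and deleting a vertex leaves $r$ independent intervals. So it is $(r+1)$-vertex-critical. The \emph{gaps} of a subset of $\mathbb Z_{rp+1}$ are the differences between its cyclically consecutive elements. A set with a gap of at least $p$ induces a subgraph of $D((r-1)p+2,p)$, whose complement is an interval graph. Every set of at most $r$ elements has such a gap. Hence $\overline{C(r,p)}$ has no induced cycle of length $4,\ldots,r$. In particular, $C(r,p)$ is $2P_2$-free and so $P_5$-free.

Assume (ii). Then $H$ is contained in some $C(9,p')$ and in some $C(4,p)$ with $p\geq2$. If the latter copy has a gap of at least $p$, then (iii) holds. Otherwise, take a minimal subset of it with all gaps less than $p$, say with $\ell$ elements. Any two consecutive gaps sum to at least $p$, so this subset induces $\overline{C_\ell}$ and $\ell p\leq2(4p+1)$. Thus $5\leq\ell\leq9$, which is impossible in $C(9,p')$.
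\end{proof}

\section{Vertex-critical $(P_5,K_5)$-free graphs}\label{sec:K5}

To prove Theorem~\ref{th:K5}, we record the covers alongside the staircase. We find a cycle of four tight arcs and classify all vertices and colours relative to it. This produces an induced $G_p$, and the remaining possibilities are excluded by explicit colourings.

\begin{proof}[Proof of Theorem~\ref{th:K5}]
Suppose there are infinitely many $k$-vertex-critical $(P_5,K_5)$-free graphs $G$ other than the graphs $G_p$. Since $G$ is connected, its proper homogeneous sets are $K_4$-free. Their size is bounded by Theorem~\ref{th:main}, as $D(8,2)$ contains $K_4$. So we may take the quotient $F$ as large as we wish. Call a vertex \emph{light} if it has weight one and \emph{heavy} otherwise.

Suppose that no two of some rows of an array are anticomplete, and that the arcs among them are all tight or contain no directed cycle. Then we can choose a clique with one entry from each row: use a single column, or columns that decrease along arcs. We say that these rows \emph{give a clique}. At most four rows can give a clique, where a row of heavy vertices counts twice.

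Take the staircase constructed in Lemma~\ref{lem:walk}, and let $\ell$ exceed the bound on its number of labels. Choose many times $t_1<t_2<\cdots$, more than $\ell$ apart and away from the ends, and write $S_\kappa(i):=S_\kappa^{t_i}$. In column $i$ of a matrix, list the predecessor of $v_{t_i}$ on the walk, then $v_{t_i}$, and then the next $\ell$ vertices. These entries form the \emph{walk rows}; the row of the vertices $v_{t_i}$ is called $v$. For each $\kappa$, add a bounded set $\Delta_\kappa$ of rows whose entries in column $i$ form a subset of $S_\kappa(i)$ with the same neighbourhood as $S_\kappa(i)$. One vertex per block suffices for this. Now select columns so that we have an array, the labels agree in all columns, and each row has constant weight and lies in one part.

Let $\cL_\kappa$ be the set of rows $x$ with $x(i)\in S_\kappa(j)$ for all $j>i$. Define $\cE_\kappa$ in the same way with $j<i$. Since the independent sets are maximal,
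\begin{align*}
x\in\cL_\kappa&\iff x\to w\text{ or }x\parallel w\text{ for every }w\in\Delta_\kappa,\\
x\in\cE_\kappa&\iff w\to x\text{ or }x\parallel w\text{ for every }w\in\Delta_\kappa.
\end{align*}
A vertex is deficient at one time at most. Hence a row of weight $\mu$ belongs to at least $\mu$ sets $\cL_\kappa$ and at least $\mu$ sets $\cE_\kappa$. An arc $a\to b$ \emph{has colour $\kappa$} if $a\in\cL_\kappa$ and $b\in\cE_\kappa$, and it is \emph{coloured} if it has some colour.

\claim{1}{(i) Consecutive walk rows are joined by tight coloured arcs, and no light walk row belongs to any $\cL_\kappa\cap\cE_\kappa$. (ii) Let $a\to b$ have colour $\kappa$, and let $y\parallel b$ with $y\notin\cE_\kappa$. Then $a\to y$ is impossible. If $a\parallel y$, then some constant row $z$ satisfies $z\parallel a$, $z\parallel b$ and $z\sim y$.}

Let $a,b$ be consecutive walk rows whose label has colour $\kappa$. Clearly $a\to b$ is tight. Each of $a(2),b(2)$ lies in some $S^t_\kappa$ with $t_1<t<t_3$. By~\eqref{eq:mono}, no $w\in\Delta_\kappa$ is complete to $a$ or to $b$. So (a) excludes $w\to a$ and $b\to w$, and the arc has colour $\kappa$. If $x\in\cL_\kappa\cap\cE_\kappa$, then~\eqref{eq:mono} and maximality give $x(2)\in S^t_\kappa$ for $t_1\leq t\leq t_3$. For a light walk row this contradicts~\eqref{eq:active}.

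For (ii), suppose $a\to y$ or $a\parallel y$. It suffices to find $z$, since in the first case this contradicts (f). Some $w\in\Delta_\kappa$ satisfies $w^-\sim y$, and we have $w^-\parallel b$. If $w\parallel a$, take $z=w^-$. Otherwise $a\to w$, and then $w\parallel b$ by (a). The arc $y\to w$ is excluded by (a) when $a\to y$, and by (g) when $a\parallel y$. So $w\sim y$, and we take $z=w^+$.

\claim{2}{There are four light walk rows, none preceding $v$, that form a cycle $a_0\to a_1\to a_2\to a_3\to a_0$ of tight arcs.}

Two steps $xy$ and $x'y'$ after $v$, in this order, have the same label. Then $x'\to y$ is tight and coloured. So the walk rows from $v$ onwards contain a cycle of tight coloured arcs. Let $x_0\to x_1\to\cdots$ be a shortest one, with indices modulo its length $n$. By (a), $n\geq4$. If $n=4$, the rows give a clique, so they are light and we are done. Suppose $n\geq5$. We make three observations.

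\begin{itemize}
\item[(O1)] \emph{If $s\neq t$, $x_s\parallel x_t$ and $x_{s+1}\parallel x_{t+1}$, then there is no arc $x_t\to x_{s+1}$.} Otherwise (g) gives $x_s\to x_{t+1}$, and one of these two arcs is tight. Both are coloured by Claim 1(ii), so there is a shorter cycle.
\item[(O2)] \emph{Every $x_s$ is light.} If $x_3$ is heavy, no four rows including it give a clique. So (c) yields $x_3\to x_0$, $x_4\to x_1$ and $x_5\to x_2$. By (d), $x_0\parallel x_4$ and $x_1\parallel x_5$, contrary to (O1).
\item[(O3)] \emph{If $x_t\parallel x_s$ and $x_t\parallel x_{s+1}$, then neither $x_{t-1}$ nor $x_{t+1}$ is complete to exactly one of $x_s,x_{s+1}$.} By (O2) and Claim 1, including the mirror image of (ii), some vertex $z$ is complete to $x_t$ and anticomplete to $x_s$ and $x_{s+1}$. A middle entry of an offending row would be mixed both on the connected set formed by $z$ and $x_t$, and on the nontrivial component formed by $x_s$ and $x_{s+1}$.
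\end{itemize}

Suppose first that $x_{s+3}\to x_s$ for some $s$, say $x_3\to x_0$. By (a) and (O1), $x_{-1}\sim x_3$ or $x_0\sim x_4$. By mirror symmetry, assume $x_0\sim x_4$. Then $x_1\sim x_4$ by (c) and (d). Applying (b) to the first columns of $x_3\to x_4$ and to arbitrary later entries of $x_0$ and $x_5$ gives $x_0\sim x_5$. Since $x_0,x_2,x_3,x_4,x_5$ do not give a clique, (c) forces $x_5\to x_2$. Since $x_0,x_1,x_2,x_4,x_5$ do not give a clique, $x_1\parallel x_5$. Now (a) and (O1) give $x_2\sim x_6$, and (c) and (d) give $x_3\sim x_6$. For $y\in\{x_0,x_1\}$, the rows $y,x_2,x_3,x_4,x_6$ do not give a clique, so $y\parallel x_6$. This contradicts (O3) with $t=1$ and $s=5$.

Hence $x_s\sim x_{s+3}$ for all $s$. Five consecutive rows do not give a clique, so for each $s$ either $x_s\parallel x_{s+4}$ or there is a non-tight arc $x_{s+4}\to x_s$. If $x_0\parallel x_4$ and $x_1\parallel x_5$, then $x_0\parallel x_5$ by (g), contrary to (O3). So we may assume that $x_4\to x_0$ is a non-tight arc; in particular, $n\neq5$. The rows $x_0,x_2,x_3,x_4,x_5$ do not give a clique, so $x_0\parallel x_5$. By (O3), $x_1\parallel x_5$ is impossible. Therefore $x_5\to x_1$, and in the same way $x_1\parallel x_6$. This contradicts (O1) and proves the claim.

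\medskip
From now on, the index $j$ is taken modulo $4$. A row $y$ has \emph{type}
\begin{itemize}
\item $\tR_j$ if $a_{j-1}\to y\to a_{j+1}$, and hence $y\parallel a_j$ and $y\sim a_{j+2}$;
\item $\tA_j$ if it is anticomplete to $a_j$ and complete to the other three rows of the cycle;
\item $\tB_j$ if it is anticomplete to $a_{j-1}$ and $a_j$ and complete to the other two;
\item $\tO$ if it is anticomplete to all four.
\end{itemize}
Claims 3--5 hold in every array obtained from ours by selecting columns and adding rows of constant weight.

\claim{3}{Every row has a type. A row of type $\tR_j$ has the same relation ($\sim$, $\parallel$, $\to$ or $\leftarrow$) as $a_j$ to every row not of type $\tA_j$. Rows of type $\tA_j$ or $\tB_j$ are complete to rows of type $\tA_{j+1}$ or $\tB_{j+2}$. Rows of type $\tO$ are anticomplete to rows of type $\tB_j$.}

No row is complete to all four $a_j$. So, by (e), a row with no arc to or from the cycle has type $\tA_j$, $\tB_j$ or $\tO$. By symmetry, it remains to consider a row $y$ with $a_0\to y$. If it is not of type $\tR_1$, then $y\sim a_2$ and $y\sim a_3$ by (c) and (a). Since $y^-$ is not complete to the cycle, $y\parallel a_1$.

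No constant row $z$ satisfies $z\parallel y$ and $z\sim a_1$. Indeed, (f) would give $z\sim a_0$, then (e) would give $z\sim a_3$, and (b) applied to $a_1\to a_2$ would give $z\sim a_2$. Choose $\kappa$ with $y\in\cL_\kappa$. Taking $z=w^+$ for $w\in\Delta_\kappa$ shows that $a_1\in\cL_\kappa$. By Claim 1, $a_1\notin\cE_\kappa$, so $a_1\to w$ for some $w\in\Delta_\kappa$. Taking $z=w^-$ shows that $y\to w$. Now (f), applied with $y^-$, excludes $w\parallel a_2$, so $w\sim a_2$. Then $w\sim a_3$ by (c) and (d), and $w\sim a_0$ by (a). Thus $w^-$ is complete to the cycle, a contradiction.

Next let $y$ have type $\tR_1$. Its relations to rows of the types $\tR_j$ follow from (a), (d) and (g). For any other row $z$ not of type $\tA_1$, we may assume that $z$ is constant by considering $z^-$ and $z^+$. If $z\parallel a_1$, then $z\parallel a_0$ or $z\parallel a_2$, and (f) gives $z\parallel y$. If $z\sim a_1$ and $z\parallel y$, then (f) gives $z\sim a_0$ and $z\sim a_2$, and (e) gives $z\sim a_3$, which is impossible.

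The third assertion is (b). Finally, adjacent entries $y$ and $z$ of rows of types $\tO$ and $\tB_j$ would give the induced path $y,z,a_{j+1}(3),a_{j-1}(2),a_j(1)$. This proves the claim.

\claim{4}{The row $v$ has type $\tR_j$ for some $j$.}

We move backwards along the walk rows from $a_0$ to $v$. Let $x'\to x\to y$ be consecutive walk rows, where $y$ has type $\tR_1$, say. By Claim 3, $x$ has type $\tR_0$ or $\tA_1$. In the latter case, $x'$ is complete to $y$ but not to $x$, so it has type $\tA_1$ or $\tA_3$. Then $x',x,y,a_0,a_2$ give a clique, a contradiction. This proves the claim, and we renumber the cycle so that $v$ has type $\tR_0$.

\medskip
Say that a row $x$ \emph{lies in $S_\kappa$} if $x(i)\in S_\kappa(i)$ for all $i$. By maximality, this is equivalent to $x(i)\in S_\kappa(i)$ for one $i$.

\claim{5}{Each colour $\kappa$ is of one of two kinds. For a \emph{$j$-colour}, the rows in $S_\kappa$ have types among $\tR_{j-1},\tB_j,\tR_j,\tO$, and both $\tR_{j-1}$ and $\tR_j$ occur in $\Delta_\kappa$. For an \emph{antipodal colour}, they have types among $\tA_j,\tA_{j+2},\tO$ for some $j$, and both $\tA_j$ and $\tA_{j+2}$ occur in $\Delta_\kappa$. If $n_j$ is the number of $j$-colours, then rows of type $\tR_j$ have weight at most $\min(n_j,n_{j+1})$.}

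No two rows in $S_\kappa$ are complete. By Claim 1, no $a_j$ is anticomplete to all of $\Delta_\kappa$. Suppose type $\tA_j$ occurs. By Claim 3, every row in $S_\kappa$ is then anticomplete to $a_j$ or has type $\tA_{j+2}$. So $\tA_{j+2}$ occurs in $\Delta_\kappa$, and the same argument for $j+2$ shows that $\kappa$ is antipodal.

Suppose no type $\tA_j$ occurs. In the cyclic order $\tB_0,\tR_0,\tB_1,\ldots,\tR_3$, types at distance at least three are complete to each other. So the types that occur, other than $\tO$, lie among three consecutive ones. They cannot lie among $\tB_j,\tR_j,\tB_{j+1}$ for any $j$, as these are all anticomplete to $a_j$. Hence $\kappa$ is a $j$-colour for some $j$.

By Claim 3, a row of type $\tR_j$ can belong to $\cL_\kappa$ only for a $(j+1)$-colour, and to $\cE_\kappa$ only for a $j$-colour. This bounds its weight and proves the claim. In particular, every $n_j\geq1$.

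\medskip
We now pass to a single column. There is a column $i$ such that any $100$ vertices of $F$ can be made the entries in column $i$ of additional rows, in an array to which Claims 3--5 apply. Indeed, otherwise we could append to every column a list of $100$ vertices for which this fails, and Ramsey's theorem would give a contradiction. Fix such a column, and write $v$, $a_j$ and $S_\kappa$ also for its entries and sets. Whenever we consider at most $100$ vertices, we may thus give them the types of their rows and apply the preceding claims. These types may depend on the vertices considered, but the sets defined below do not.

Let $U_j$ be the union of the sets $S_\kappa$ over all $j$-colours. Put $W_0^0:=\{a_0,v\}$, put $W_j^0:=\{a_j\}$ for $j\neq0$, and define
\[
W_j^{r+1}:=W_j^r\cup\bigl(N(W^r_{j-1})\cap U_j\bigr)\cup\bigl(N(W^r_{j+1})\cap U_{j+1}\bigr),\qquad W_j:=W_j^4.
\]
A neighbour of a vertex of type $\tR_j$ has type $\tR_{j-1}$ if it lies in $U_j$, and type $\tR_{j+1}$ if it lies in $U_{j+1}$. We always consider a vertex of $W_j$ together with the at most four vertices witnessing its membership, so it has type $\tR_j$. In particular, the sets $W_j$ are independent and disjoint.

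\claim{6}{We have $n_j=1$ for every $j$.}

First, an edge of $F[U_j]$ with an end in $W_{j-1}\cup W_j$ joins $W^2_{j-1}$ to $W_j^2$. Indeed, its ends $y,y'$ have types $\tR_{j-1},\tR_j$, and by (g) one of $ya_j$ and $a_{j-1}y'$ is an edge. Second, at most one set $W_j$ contains heavy vertices. Otherwise two heavy rows of different types, together with a row of the cycle of a third type, would give a clique.

Suppose the claim fails. By Claim 5, we can choose $h\in\{0,1,2,3\}$ such that $n_h\geq2$ and all vertices of $W_j$ are light for $j\neq h$. To \emph{push} an independent set $X$ into $\kappa$ is to replace $S_\kappa$ by $(S_\kappa\setminus N(X))\cup X$. Push
\begin{itemize}
\item $W_{j-1}^{j-1}$ into one $j$-colour, for each $1\leq j<h$;
\item $W^2_{h-1}\cup(W_{h-1}\cap U_h)$ into one $h$-colour;
\item $W_{h+1}\cap U_{h+1}$ into one $(h+1)$-colour;
\item $W_h^3$ into all the other $h$-colours and $(h+1)$-colours.
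\end{itemize}
The first operation removes only vertices of $W_j^j$. The next two remove only vertices of $W_h^3$. The last removes only vertices of $W_{h-1}\cap U_h$ and $W_{h+1}\cap U_{h+1}$. Thus every removed vertex is pushed into some colour, and so is $v$. Each vertex of $W_h^3$ receives $n_h+n_{h+1}-2\geq n_{h+1}$ colours, and all other pushed vertices are light. No vertex is deficient, a contradiction.

\medskip
Write $S_j$ for $U_j$. Let $\Omega$ be the set of vertices anticomplete to $\{a_0,a_1,a_2,a_3\}$; these are the vertices of type $\tO$. Let $A_j$ be the set of vertices outside $\Omega$ that have an antipodal colour and are nonadjacent to $a_j$. Define
\[
I_j:=(S_j\cap S_{j+1})\setminus\Omega,\qquad J_j:=S_j\setminus(\Omega\cup I_{j-1}\cup I_j),\qquad J:=J_0\cup J_1\cup J_2\cup J_3.
\]
Vertices of $A_j$ have type $\tA_j$, those of $I_j$ have type $\tR_j$, and those of $J_j$ have type $\tR_{j-1}$, $\tB_j$ or $\tR_j$. All vertices outside $\Omega$ are light. For type $\tR_j$ this follows from Claims 5 and 6; a vertex of type $\tB_j$ has only one colour; and a vertex of type $\tA_j$ lies in a $K_4$. The sets $\{v\},\Omega,A_j,I_j,J_j$ partition $V(F)$.

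\claim{7}{The following hold for every $j$.
\begin{itemize}
\item[(F1)] $J_j$ is complete to $J_{j+2}$, and $v$ is complete to $J_2\cup J_3$. The set $A_j$ is independent and complete to $J_{j+2}\cup J_{j+3}$.
\item[(F2)] The sets $J_j\cup J_{j+1}$, $J_0\cup J_1\cup\{v\}$, $A_j\cup J_j$ and $A_j\cup J_{j+1}$ induce $2P_2$-free graphs.
\item[(F3)] If $z\in A_j$ is anticomplete to an edge of $F[J\cup\{v\}]$, then the ends of this edge have types $\tB_j$ and $\tB_{j+1}$. Every neighbour of $z$ outside $A_0\cup\cdots\cup A_3$ is adjacent to one of these ends.
\item[(F4)] If $z\in A_j$ and $z'\in A_{j+2}$ are nonadjacent, then $J_{j+1}\setminus N(z)$ is complete to $J_{j+2}\setminus N(z')$.
\item[(F5)] No vertex of $J_j$ has neighbours in both $A_{j-1}$ and $A_j$.
\end{itemize}}

Two vertices outside $S_j$ of types $\tR_{j-1}$ and $\tR_j$ are adjacent. Indeed, each has a neighbour in $S_j$, these neighbours are nonadjacent, and (g) applies. Together with Claim 3, this gives the completeness statements in (F1). Also, $A_j$ is complete to a triangle, so it is independent.

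For (F2), let $yy',zz'$ be an induced $2P_2$ with $y,z\in J_j$ and $y',z'\in J_{j+1}$; when $j=0$, we allow $v$ in any one of these roles. One of $y,z$ has type $\tR_j$, since otherwise $a_{j-1}^+$ is mixed on both edges. By symmetry, so does one of $y',z'$. If $y$ has type $\tR_j$, then $y'$ has type $\tR_{j+1}$, so $z'$ has type $\tR_j$ and $z$ has type $\tR_{j-1}$. But then $zy'$ is an edge. The last two cases of (F2) are mirror images, and they hold because $a_{j-1}^-$ is complete to $A_j$ and anticomplete to $J_j$.

In (F3), the ends have types among $\tB_j,\tR_j,\tB_{j+1}$. Type $\tR_j$ is anticomplete to all three, and two vertices of the same type $\tB_i$ both lie in $S_i$. This proves the first assertion. A vertex $y$ outside $A_0\cup\cdots\cup A_3$ that is adjacent to neither end has type $\tB_j$, $\tR_j$, $\tO$ or $\tB_{j+1}$. If $yz$ is an edge, then $a_{j-1}^-$ (or $a_{j+1}^+$, in the last case) is mixed on both edges, which is impossible.

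If $y\in J_{j+1}$ and $y'\in J_{j+2}$ violate (F4), then they have types $\tB_{j+1}$ and $\tB_{j+2}$, and $y,z',a_{j+1},z,y'$ is an induced $P_5$. If a vertex violates (F5), then its row, the rows of its two neighbours, $a_{j+1}$ and $a_{j+2}$ give a clique. This proves the claim.

\claim{8}{There are vertices $u_s\in J_s$, for $1\leq s\leq4p$, that satisfy~\eqref{eq:Z} and together with $v$ induce $G_p$.}

Form a digraph by directing edges from $v$ to $J_1$, from $J_j$ to $J_{j+1}$ for all $j$, and from $J_0$ to $v$. Suppose $v$ lies on no directed cycle. For every $j$, remove $I_j$ from $S_j$, and move the vertices of $J_j$ reachable from $v$ into $S_{j+1}$. Then add $v$ to $S_1$. The sets remain independent, since $\Omega$ is anticomplete to $J\cup\{v\}$ and $I_0$ is anticomplete to $v$. No vertex is deficient, a contradiction.

Let $v=u_0,u_1,\ldots,u_{4p},u_{4p+1}=v$ be a shortest directed cycle through $v$. By the definition of the sets $W_j$,
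\begin{equation}\label{eq:ends}
u_s\in W_s\quad(1\leq s\leq4),\qquad u_s\in W_{s-1}\quad(4p-3\leq s\leq4p).
\end{equation}
All non-edges of $G_p$ are non-edges here, by minimality and the independence of the sets $J_j$. By (F1), it remains to show that $u_su_t$ is an edge when $1\leq s<t\leq4p$ and $t-s\equiv3\pmod4$. For $(s,t)=(1,4p)$ this follows from~\eqref{eq:ends}. Otherwise, apply (F2) to $u_{s-1}u_s$ and $u_tu_{t+1}$. This proves the claim.

\medskip
Since $G$ contains $G_p$ and differs from it, $k\geq6$. For $z\in A_j$, let $T(z)$ be the set of all $s$ such that $z$ is anticomplete to $\{u_s,u_{s+1}\}$. By (F3) and~\eqref{eq:ends}, every such $s$ satisfies $s\equiv j\pmod 4$ and $5\leq s\leq4p-5$.

\claim{9}{We have $\Omega=\emptyset$, and $A_j$ is anticomplete to $I_j\cup W_j$. For $z\in A_j$, the set $T(z)$ is nonempty. If $T(z)=\{s\}$, then $z$ is adjacent to $u_{s-3}$ and $u_{s+4}$.}

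Each of the $4p+1$ sets of four consecutive vertices of the cycle is a clique, and so contains a non-neighbour of $z\in A_j$. Thus $z$ has more than $p$ non-neighbours in $G_p$, and two of them are adjacent. By (F3), $z$ has no neighbour of type $\tR_j$ or $\tO$. Hence $A_j$ is anticomplete to $I_j\cup W_j$. Also, no edge leaves $\Omega$, so $\Omega=\emptyset$.

By~\eqref{eq:ends}, $z$ is adjacent to the first vertex of the cycle in $J_{j+1}$ but not to the last. So for some $s\equiv j$ it is adjacent to $u_{s-3}$ but not to $u_{s+1}$. Since $z,u_{s-3},\ldots,u_s$ is not a $K_5$, we have $s\in T(z)$. Now let $T(z)=\{s\}$. By (F3), $z$ is adjacent to neither $u_{s-4}$ nor $u_{s+5}$. As $s\pm4\notin T(z)$, the last assertion follows.

\claim{10}{We have $k=6$.}

The six sets
\begin{gather*}
S_1,\qquad A_1\cup(J_2\setminus N(A_1)),\qquad A_2\cup(J_2\cap N(A_1)),\\
S_3,\qquad A_3\cup(J_0\setminus N(A_3)),\qquad A_0\cup(J_0\cap N(A_3))\cup\{v\}
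\end{gather*}
cover $F$. They are independent by (F5) and Claim 9, since $v\in W_0$ and the neighbours of $v$ in $J_0$ lie in $W_3$. All vertices are light, so $k\leq6$. This proves the claim.

\medskip
We finish by colouring $F$ with five colours. There is exactly one antipodal colour. Thus, for some $j$, the sets $A_j$ and $A_{j+2}$ are nonempty and anticomplete, and the other two sets $A_i$ are empty. Let $z\in A_j$, $z'\in A_{j+2}$, $s\in T(z)$ and $s'\in T(z')$. By (F4), both $u_{s+1}u_{s'}$ and $u_{s'+1}u_s$ are edges, so $|s-s'|=2$ by~\eqref{eq:Z}. Consequently, on one of the two sides all sets $T(z)$ equal the same singleton.

Shift all indices so that this side is $A_0$ and the singleton is $\{\tau\}$. The vertex $v$ may now lie in any $W_j^0$. Put $A':=\{z\in A_2\mid\tau-2\in T(z)\}$ and $A'':=A_2\setminus A'$, so that $T(z)=\{\tau+2\}$ for $z\in A''$. Define
\[
N_3:=J_3\cap N(A'),\quad N_0:=J_0\cap N(N_3),\quad N_2:=J_2\cap N(A''),\quad N_1:=J_1\cap N(N_2).
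\]
By (F3), $u_{\tau-2}$ is complete to $N_3$ and $u_{\tau+3}$ is complete to $N_2$.

\claim{11}{The set $X_0:=A_0\cup N_0\cup N_1$ is independent.}

Let $y_0\in N_0$, and choose a path $z',y_3,y_0$ with $z'\in A'$ and $y_3\in N_3$. Suppose $y_0$ is adjacent to $z\in A_0$. By (F3), it is adjacent to $u_{\tau+1}$. Applying (F2) to this edge and $u_{\tau-4}u_{\tau-3}$ shows that $y_0$ is adjacent to $u_{\tau-3}$. So is $z$, by Claim 9. Then $\{z,y_0,y_3,u_{\tau-3},u_{\tau-2}\}$ is a $K_5$ by (F1). Hence $A_0$ is anticomplete to $N_0$, and by the mirror argument also to $N_1$.

Suppose $y_0$ is adjacent to $y_1\in N_1$, and choose a path $y_1,y_2,z''$ with $y_2\in N_2$ and $z''\in A''$. Applying (F2) to $u_{\tau-2}y_3$ and $y_2u_{\tau+3}$ shows that $y_2y_3$ is an edge. The vertex $u_{\tau-1}$ is adjacent to $z''$ by Claim 9, but not to $z'$. Applying (F2) to $z'y_3$ and $z''u_{\tau-1}$ shows that $z''y_3$ is an edge. Then $\{y_0,y_1,y_2,y_3,z''\}$ is a $K_5$. This proves the claim.

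\medskip
The independent sets $X_0$ and
\begin{align*}
X_1&:=(J_1\setminus N_1)\cup N_2,&X_2&:=(J_2\setminus N_2)\cup A'',\\
X_3&:=(J_0\setminus N_0)\cup N_3,&X_2'&:=(J_3\setminus N_3)\cup A'
\end{align*}
cover $J\cup A_0\cup A_2$. Since $X_j\subseteq J_j\cup A_j\cup J_{j+1}$, Claim 9 lets us add $I_j$ to $X_j$. Only $v$ remains uncoloured.

The set $X_0$ meets $A_0$, so it has no vertex of type $\tR_1$ or $\tR_3$. By Claims 3 and 9 it is anticomplete to $W_0$, and we move all of $W_0$ into it. In the same way, we move all of $W_2$ into one of $X_2,X_2'$ that meets $A_2$. If $v$ is still uncoloured, then $v\in W_j^0$ with $j$ odd. Its neighbours in $S_j\cup S_{j+1}$ lie in $W_0\cup W_2$ and have left $X_j$, so we can add $v$ to $X_j$. As all vertices are light, $\chi(G)\leq5$. This contradicts Claim 10.
\end{proof}

\section{Characterizations}\label{sec:char}

Theorem~\ref{th:K5} gives a dichotomy for $k=5$ alone.

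\begin{corollary}
There are only finitely many $5$-vertex-critical $(P_5,H)$-free graphs if and only if $H$ is an induced subgraph of $Z_n$ for some $n$.
\end{corollary}
\begin{proof}
Deleting any vertex of $G_p$ leaves $Z_{4p}$. So all large graphs $G_p$ contain $H$ if some $Z_n$ does, and otherwise all large graphs $G_p$ are $H$-free. Now apply Theorem~\ref{th:K5}.
\end{proof}

For $K_4$-free graphs, Theorem~\ref{th:main} takes a familiar form. The next statement includes the chair, the cricket, all $2P_2$-free bipartite graphs and all graphs $K_{s,t}+e$.

\begin{corollary}\label{cor:interval}
Let $H$ be $K_4$-free. The number of $k$-vertex-critical $(P_5,H)$-free graphs is finite for every $k$ if and only if $\overline H$ is a unit interval graph.
\end{corollary}
\begin{proof}
The complement of $D(n,q)$ is a unit interval graph, which gives one direction. Conversely, represent the $n\geq2$ vertices of $H$ by distinct real numbers, adjacent when they differ by at least $1$. Let $X_1$ consist of those at distance less than $1$ from the smallest. Define $X_2$ and then $X_3$ in the same way from what remains. These sets exhaust $H$, as it is $K_4$-free. They are independent, and $X_1$ is complete to $X_3$.

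Give $x\in X_j$ the value $x-j$, and let $\rho(x)\in\{1,\ldots,n\}$ be the rank of this value among all distinct values. Then $x\in X_j$ and $y\in X_{j+1}$ are adjacent exactly when $\rho(y)\geq\rho(x)$. So $x\mapsto(j-1)n+\rho(x)$ embeds $H$ in $D(3n,n)$, and Theorem~\ref{th:main} applies.
\end{proof}

We can now answer Question~\ref{q:five} for every pair $(k,H)$.

\begin{corollary}
Let $k\geq5$ and let $H$ have order five. There are infinitely many $k$-vertex-critical $(P_5,H)$-free graphs if and only if one of the following holds:
\begin{itemize}
\item $H$ contains $2P_2$ or $K_3+P_1$;
\item $H=C_5$ and $k\geq6$;
\item $H=K_5$ and $k=5$.
\end{itemize}
\end{corollary}
\begin{proof}
The first case gives infinitely many graphs by~\cite{HMRSV15,CGHS21}. For $H=C_5$, the number is finite when $k=5$~\cite{HMRSV15} and infinite when $k\geq6$~\cite{CH23}. For $H=K_5$, use Theorem~\ref{th:K5} and the graphs $G_p$.

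In every other case, $\overline H$ is chordal and claw-free. A chordal claw-free graph is a unit interval graph unless it contains one of two graphs of order six, the net and its complement~\cite{W67}. So Corollary~\ref{cor:interval} applies when $H$ is $K_4$-free. The remaining graphs are $K_5-e=\overline{P_2+3P_1}$ and $\overline{P_3+2P_1}$. Both are induced subgraphs of $\overline{P_8}=D(8,2)$, so Theorem~\ref{th:main} applies.
\end{proof}

\end{document}
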